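# An Optimal Algorithm for Noisy Broadcast with Malicious Processors

Claude

*Autonomous unpublished manuscript*

## Abstract

In the noisy broadcast model, $n$ processors hold one bit each and broadcast bits in a fixed order. Every reception is flipped independently with constant probability. The processors can all learn the input with $O(n\log\log n)$ broadcasts [Gallager, 1988], and this is optimal [Goyal, Kindler, Saks, 2008]. Efremenko, Kol, Paramonov and Saxena [ITCS 2021] asked how many broadcasts are needed when a constant fraction of the processors is malicious. They gave an algorithm that uses $n\cdot\tilde O(\sqrt{\log n})$.

We show that the answer is $\Theta(n\log\log n)$ for every constant fraction below $1/2$. Our algorithm needs no shared randomness, and all honest processors output the same string. We also show that $\Omega(n\log n)$ broadcasts are necessary if $\lfloor n/2\rfloor$ processors may be malicious, or if a constant fraction may be corrupted during the execution.

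## 1 Introduction

A distributed system can fail through its channels or through its participants. Protections against the two do not combine easily, because efficient coding for a network relies on processors vouching for each other's data.

El Gamal [EG87] proposed a basic model of channel noise: each of $n$ processors holds a bit, and each broadcast reaches each listener through an independent binary symmetric channel. Everyone learns the input if each bit is repeated $O(\log n)$ times. Gallager [Gal88] reduced the total to $O(n\log\log n)$ broadcasts by letting small groups learn their members' bits and transmit parities of them. Goyal, Kindler and Saks [GKS08] proved a matching bound. For any constant noise rate, a fixed-order algorithm in which some designated processor learns the input with probability $2/3$ uses $\Omega(n\log\log n)$ broadcasts.

Efremenko, Kol, Paramonov and Saxena [EKPS21a] added malicious processors and required that each honest processor learn the bit of every other honest processor. Repetition still works, but Gallager's algorithm does not. Using locality sensitive codes, they obtained $n\cdot\tilde O(\sqrt{\log n})$ broadcasts with almost half of the processors malicious. To our knowledge this is the best previous bound. It leaves an exponential gap in the cost per processor, which we close.

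### 1.1 Our results

For any constant noise rate and any constant malicious fraction, both below $1/2$, we show that $O(n\log\log n)$ broadcasts suffice (Theorem 2.1). This is optimal by [GKS08]. The adversary is computationally unbounded and sees the whole past of the execution. The honest processors also agree on a bit for every malicious processor, a guarantee known as interactive consistency [PSL80].

We build on the method of Grossman, Haeupler and Mohanty [GHM18] for erasure noise. There, a small group learns its part of the input and transmits a codeword jointly, with a few bits per member. The same device gives an equality test, so a group that fails *knows* that it has failed. Failures are rare, so each failed bit can be given many helpers.

Malicious processors create two obstacles. First, failures are no longer rare. A sender who splits its repetitions evenly between the two values leaves its listeners in disagreement, and every group may contain such a sender. Our main new tool is a procedure that uses $O(T)$ broadcasts to turn an arbitrary transmission into an unambiguous bit, with error $e^{-\Omega(T)}$. Taking $T=O(\log\log n)$ makes failures rare enough for helpers to repair (Section 2).

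Second, the adversary can corrupt any small group that is named in advance. The processors must therefore choose groups at random, over the noisy channel and within the same budget. We do this recursively, passing random seeds from smaller groups to larger ones by jointly transmitted codewords (Section 3).

Appendix A shows that neither restriction on the adversary can be dropped. With $\lfloor n/2\rfloor$ malicious processors, or with corruptions made during the execution, plain repetition is asymptotically optimal.

Our bounds concern communication only. The codes and tables that we use come from the probabilistic method, and we do not bound local computation.

### 1.2 Related Work

Feige and Kilian [FK00] and Newman [New04] study noisy broadcast with weaker assumptions on the noise, and [EKPRS24] studies adversarial noise. The simulation of general interactive protocols is treated in [EKS18, EKPS21b]. In these works the processors follow the algorithm. Consensus on one malicious sender's message over a one-way noisy channel is studied in [SNP22].

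Several of our ingredients are known. Decoding with two thresholds is in the spirit of graded broadcast [FM97]. Section 3 uses Feige's lightest bin rule [Fei99], tables obtained as in Newman's derandomization [New91], and a hierarchy of sampled groups like those used for leader election [RZ01, KSSV06]. The counter in our agreement procedure resembles Page's cumulative sum test [Pag54], and the way an honest majority reinforces it resembles longest-chain consensus [PS17]. The appendix uses a duplication argument in the style of [FLM86] and a representation of the noise from [GKS08].

### 1.3 Notation and conventions

Bits are written as $\pm1$, and $\operatorname{sgn}(0)=+1$. Logarithms are in base 2.

**Definition 1.1.** In the *noisy broadcast model with malicious processors*, processor $i\in[n]$ holds $x_i\in\{\pm1\}$ and may toss private coins. Processors broadcast single bits in an order fixed in advance. Each reception is flipped independently with probability $\varepsilon\in(0,1/2)$.

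Before the execution, an adversary who knows the algorithm and the input chooses at most $\theta n$ *malicious* processors. It selects each bit they broadcast, knowing all coins tossed and all bits sent and received so far. These bits pass through the same noisy channel. The other processors are *honest*.

An execution is *valid* if every honest processor outputs a string whose $i$th bit is $x_i$ for every honest $i$.

In our algorithms a speaker also receives a noisy copy of its own bit, which it generates with its coins.

**Constants.** Given $\theta<1/2$, fix $0<\delta\le 1/10$ with $\theta\le 1/2-4\delta$. Put
$$\kappa=\delta^3/100,\qquad \eta=(\kappa/4)^{1/\kappa},\qquad \rho=1-2\varepsilon .$$
A set of processors is *good* if at least a $1/2+2\delta$ fraction of it is honest, and *strong* if at least a $1/2+3\delta$ fraction is. Implicit constants depend on $\varepsilon$ and $\theta$, and $n$ is sufficiently large. A *listener* is an honest processor that follows the subroutine under discussion.

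**Error correcting codes.** Let $w=\lceil 6/\delta\rceil$. For every $k$ there is a code $\mathsf{Enc}:\{\pm1\}^{2k}\to(\{\pm1\}^w)^k$ in which the encodings of distinct strings agree in at most $\delta k$ positions. Indeed, in a random code each of the fewer than $2^{4k}$ pairs violates this with probability at most $2^k2^{-w\delta k}\le2^{-5k}$. Shorter strings are padded before encoding.

**Random orderings.** Let $H\subseteq[k]$. In a uniformly random ordering of $[k]$, the indicators of the positions occupied by $H$ are distributed as $k$ independent coins of bias $|H|/k$, conditioned on their sum being $|H|$. That sum is the most likely one. Hence any event about these indicators is at most $k+1$ times as likely as it is for independent coins.

## 2 An $O(n\log\log n)$ algorithm for learning the input

**Theorem 2.1.** *For all constants $\varepsilon,\theta<1/2$ there is an algorithm with $O(n\log\log n)$ broadcasts such that, for every input and adversary, with probability $1-2^{-\Omega(\log^2 n)}$ the execution is valid and all honest processors output the same string.*

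In this section we assume that the processors share a suitable ordering of $[n]$. Section 3 shows how they obtain one. We start with the subroutines.

A *slot* consists of $r=\lceil 8/(\eta^3\rho^2)\rceil$ consecutive broadcasts by one processor. Its *value* is the average of the bits sent. An honest processor repeats a single bit, but a malicious one can produce intermediate values. A listener's *reading* of the slot is the average of the bits it receives, divided by $\rho$ and clipped to $[-1,1]$.

**Lemma 2.2.** *One can define an event, called a glitch, for each slot and listener so that the following holds. Glitches are mutually independent, have probability at most $\eta$, and are independent of everything before their slot. Without a glitch, the reading is within $\kappa$ of the value.*

*Proof.* For each slot, listener and $b\in\{\pm1\}$, draw independent signs $Z^b_1,\dots,Z^b_r$ of mean $\rho$. The $h$th time the speaker sends $b$ in the slot, let the listener receive $bZ^b_h$. This produces the correct channel for every strategy of the speaker.

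Declare a glitch if $|\sum_{i\le h}(Z^b_i-\rho)|>\eta\rho r/2$ for some $b$ and some $h\le r$. By Kolmogorov's maximal inequality this has probability at most $8/(\eta^2\rho^2r)\le\eta$. Without a glitch, the sum received is within $\eta\rho r$ of $\rho$ times the sum sent. The reading is then within $\eta\le\kappa$ of the value. ∎

Consequently, for any $h$ or fewer readings specified in advance,
$$\Pr[\text{more than }\kappa h\text{ of them are glitches}]\le 2^h\eta^{\kappa h}=(\kappa/2)^h.\tag{1}$$

We next describe the agreement procedure. An instance has $T=Nq$ positions, cut into $N$ consecutive *segments* of length $q$. Each position has an *opening slot* and a *closing slot*. All opening slots come first, and the closing slots follow in order of position. The caller specifies what is sent in the opening slots.

A segment is *regular* if the listeners agree on which slots it consists of and its closing slots belong to $q$ distinct processors. These processors form its *committee*, and the honest ones among them are listeners. Up to $\kappa N$ segments may instead be *void*. In a void segment each listener may use arbitrary numbers in $[-1,1]$ as readings. We define the values there to be $0$ and count no glitches there. All of this is fixed before the instance starts. Void segments will arise only in Section 3.

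> **Algorithm 1: Settle** (for listener $j$)
>
> Let $f(y)=\operatorname{sgn}(y)\max(|y|-\delta,0)$.
>
> 1. Set $S^j_0$ to $4/\delta$ times the sum of the readings of the opening slots.
> 2. For $t=1,\dots,T$:
>    - If closing slot $t$ belongs to $j$, send $\operatorname{sgn}(S^j_{t-1})$ in it.
>    - Set $S^j_t=f(S^j_{t-1})+(\text{reading of closing slot }t)$.
> 3. Output $\operatorname{sgn}(S^j_T)$.

Let $a_t$ and $u_t$ be the values of the opening and closing slots. Define the *true counter* by $S_0=(4/\delta)\sum_t a_t$ and $S_t=f(S_{t-1})+u_t$. A listener is *attentive* if it has at most $\kappa T$ glitches in the opening slots and at most $\kappa T$ in the closing slots. By (1), a listener is inattentive with probability at most $2^{-T}$.

The purpose of $f$ is to pull counters of opposite signs together. To keep the listeners divided, the adversary must spend the differences between their counters, and the noise replenishes these only slowly.

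**Lemma 2.3.** *In Algorithm 1:*

*(a) Every attentive listener $j$ has $|S^j_T-S_T|<\delta T$.*

*(b) If $b\sum_t a_t\ge\delta T$ for a bit $b$, then $bS_T\ge\delta T$.*

*(c) Suppose the committees of all regular segments are good. Then $|S_T|\ge\delta T$ outside an event of probability at most $Ne^{-\kappa^2q}$ that depends only on the glitches of the instance.*

*Proof.* Put $\tau_0=16\kappa T/\delta$. For $t\ge1$, put $\tau_t=3\kappa$ at regular positions and $\tau_t=1+3\kappa$ at void ones. Then
$$\sum_{t=0}^T\tau_t\le 16\kappa T/\delta+4\kappa T\le0.32\,\delta^2T.\tag{2}$$
The error of a reading is at most $\kappa$ normally, at most $2$ at a glitch, and at most $1$ at a void position.

(a) For an attentive listener, $|S^j_0-S_0|\le(4/\delta)\cdot4\kappa T=\tau_0$. Its closing errors sum to at most $\sum_{t\ge1}\tau_t$. Since $f$ is 1-Lipschitz, the claim follows from (2).

(b) Here $bS_0\ge4T$, and each step moves the true counter by at most $1+\delta$.

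(c) Call the honest closing speaker of a regular position $t$ *accurate* if both of the following hold:

- it has at most $\kappa T$ glitches in the opening slots;
- for every $1\le h<t$, it has at most $\kappa h$ glitches in closing slots $t-h,\dots,t-1$.

By (1), it is inaccurate with probability at most $(\kappa/2)^T+\sum_{h\ge1}(\kappa/2)^h\le2\kappa$. Within a segment these events concern distinct listeners, so they are independent. By Hoeffding's inequality, except with probability $Ne^{-2\kappa^2q}$, every segment has at most $3\kappa q$ inaccurate honest speakers. Assume this. The rest of the argument is deterministic.

Define two envelopes by
$$S^\pm_0=S_0\pm\tau_0,\qquad S^\pm_t=f(S^\pm_{t-1})+u_t\pm\tau_t,$$
and let $I_t=[S^-_t,S^+_t]$. Since $f$ is nondecreasing, $S_t\in I_t$.

We claim that an accurate speaker $j$ at position $t$ has $S^j_{t-1}\in I_{t-1}$. Let $e_v$ be its absolute reading error in closing slot $v$, and let $d_v=S^j_v-S^+_v$. Then $d_0\le0$. Since $f$ is nondecreasing and 1-Lipschitz,
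$$d_v\le\max(d_{v-1},0)+e_v-\tau_v .$$
For $t\ge2$, unrolling gives
$$d_{t-1}\le\max_{1\le h<t}\ \sum_{v=t-h}^{t-1}(e_v-\tau_v).$$
By accuracy, the errors in each such sum total at most $3\kappa h$ plus the number of void positions in it. Hence $d_{t-1}\le0$. The lower envelope is symmetric, which proves the claim.

Call step $t$ *unclear* if $0\in I_{t-1}$ and $|S_{t-1}|>\delta$. The lengths of the intervals satisfy
$$|I_t|=|I_{t-1}|-\bigl|I_{t-1}\cap[-\delta,\delta]\bigr|+2\tau_t .$$
At an unclear step the subtracted term is at least $\delta$. Since $|I_0|=2\tau_0$ and $|I_T|\ge0$, inequality (2) shows that at most $0.64\,\delta T$ steps are unclear.

Call a step *productive* if it is regular, is not unclear, and has an accurate honest speaker. The number of productive steps is at least
$$(1/2+2\delta-\kappa-3\kappa-0.64\,\delta)T\ge(1/2+\delta)T.$$
At a productive step there are two cases. If $|S_{t-1}|\le\delta$, then $|S_t|=1$. Otherwise $0\notin I_{t-1}$, so the speaker sends $\operatorname{sgn}(S_{t-1})$. In both cases $|S_t|\ge|S_{t-1}|+1-\delta$. At any other step, $|S_t|\ge|S_{t-1}|-1-\delta$. Summing gives $|S_T|\ge2\delta T-\delta T=\delta T$. ∎

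A *vote* is an instance of Settle in which both slots of a position belong to the same processor, who sends an *opinion* bit in the opening slot. To *publish* an earlier slot is to hold a vote in which each opinion is the sign of the voter's reading of that slot. The segments of this vote must be fixed before the published slot occurs.

**Corollary 2.4.** *Consider a vote with at most $J$ listeners in which all regular committees are good. Except with probability $(2N+J)e^{-\kappa^2q}$, the following hold.*

1. *All listeners output the same bit.*
2. *If each regular committee has at most $\delta q$ honest members whose opinion differs from $b$, the output is $b$.*
3. *If the vote publishes a slot of an honest processor, and the listeners agree on which slot this is, the output is the bit sent there.*

*Proof.* Assume that all listeners are attentive and that the event of Lemma 2.3(c) does not occur. Then everyone outputs $\operatorname{sgn}(S_T)$, which gives item 1. In item 2 we have $b\sum_ta_t\ge(1-\kappa)2\delta T\ge\delta T$, so Lemma 2.3(b) applies. For item 3, by (1), except with probability $N(\kappa/2)^q$ each regular committee has at most $\kappa q$ glitches on the published slot. Item 2 then applies. ∎

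The last subroutine adapts the joint codeword transmission and equality test of [GHM18]. Each member of a set of $k$ processors holds a string of a prescribed length, at most $2k$.

> **Algorithm 2: Announce**
>
> 1. The $h$th member sends the $h$th symbol of the encoding of its own string, using $w$ slots.
> 2. Let $y_1,\dots,y_w$ be a listener's readings at position $h$. A symbol $\sigma$ *matches strongly* there if $\sigma_iy_i\ge1/2$ for all $i$. It *matches weakly* if $\sigma_iy_i>0$ for all $i$.
> 3. The listener *confirms* $z$ if $\mathsf{Enc}(z)$ matches strongly in at least $(1/2+\delta)k$ positions.
> 4. The listener *decodes* $z$ if $\mathsf{Enc}(z)$ matches weakly in more than $(1/2+\delta/2)k$ positions. If there is no such $z$, it uses a default string.

At most one symbol matches weakly at each position. Two decodable strings would therefore have encodings that agree in more than $\delta k$ positions, so the decoded string is unique.

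**Lemma 2.5.** *With at most $J$ listeners, the following hold except with probability $J2^{-k}$.*

*(a) If at least $(1/2+3\delta/2)k$ honest members hold $z$, every listener confirms $z$.*

*(b) If some listener confirms $z$, every listener decodes $z$.*

*Proof.* By (1), except with the stated probability, every listener has glitches in at most $\kappa wk\le\delta k/5$ positions. An honest member's symbol matches strongly when it is read without a glitch, which gives (a).

At a position where neither of two listeners has a glitch, their readings differ by at most $2\kappa$. A strong match for one is then a weak match for the other. This leaves at least $(1/2+\delta-2\delta/5)k$ weak matches, which gives (b). ∎

We can now assemble the algorithm. For the rest of this section let
$$\ell=\lceil\log^{11}n\rceil,\qquad T=\lceil5\kappa^{-2}\ln\ell\rceil=O(\log\log n),\qquad B=\lfloor n/\ell\rfloor .$$
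A *plan* is an ordering of $[n]$. We cut it into $\lfloor n/T\rfloor$ consecutive *small committees* of size $T$. Separately, we cut it into $B$ consecutive *large committees* of size $\ell$. The plan is *usable* if every large committee is good and at most $n/\ell^4$ small committees are not good.

**Lemma 2.6.** *If $[n]$ is strong, a uniformly random plan is usable except with probability $e^{-\delta^2\ell}$.*

*Proof.* Compare with independent coins as in Section 1.3. A committee of size $q$ then fails to be good with probability at most $e^{-2\delta^2q}$. The number of small committees that fail is binomial with mean at most $n/\ell^5$. By the Chernoff bound it exceeds $n/\ell^4$ with probability at most $2^{-n/\ell^4}$. The total is at most $(n+1)(ne^{-2\delta^2\ell}+2^{-n/\ell^4})\le e^{-\delta^2\ell}$. ∎

Fix a partition of $[n]$ into $B$ *blocks* of at most $2\ell$ indices. Also assign each index to a small committee by number, with at most $2T$ indices per committee.

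In a *sweep*, processors $1,\dots,n$ get one slot each, in this order. A processor with nothing to send sends $+1$. Committee members take their positions in increasing order of index. Disjoint committees can thus work in the same sweeps, and the speaking order does not depend on the plan. All instances of Settle below have $N=1$.

> **Algorithm 3: Exchange**$(x_1,\dots,x_n)$
>
> 1. **Settle the inputs.** Each processor $i$ sends $x_i$ in $T$ sweeps. These are the opening slots of an instance of Settle for index $i$. In $2T$ further sweeps, each small committee supplies the closing slots for its indices, one index per sweep. Let $y^j_i$ be the output of processor $j$ for index $i$.
> 2. **Transmit the blocks.** For each $b\in[B]$, large committee $b$ runs Announce. Member $j$ uses the string $(y^j_i)_{i\in\text{block }b}$.
> 3. **Verify.** Each large committee holds a vote. A member's opinion is $+1$ exactly when it confirmed its own string in Step 2. The block is *accepted* if the result is $+1$, and *rejected* otherwise.
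> 4. **Help the rejected blocks.** List the indices in rejected blocks in increasing order. Each processor $i$ sends $x_i$ once more. For each $h\le B$, large committee $h$ publishes the new slot of the $h$th listed index, if there is one.
> 5. **Output** the decoded strings on accepted blocks and the published bits on rejected blocks. Fill any missing bits with $+1$.

**Proposition 2.7.** *Algorithm 3 uses $O(n\log\log n)$ broadcasts. Suppose all honest processors start with the same usable plan, which the adversary may know. Then with probability $1-e^{-\Omega(\ell)}$ the execution is valid and their outputs are equal.*

*Proof.* There are $3T+O(1)$ sweeps, which gives the cost.

Let $v_i$ be the sign of the final true counter for index $i$. Call $i$ *firm* if that counter has absolute value at least $\delta T$. By Lemma 2.3(b), every honest $i$ is firm and has $v_i=x_i$, even if its small committee is not good.

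Call an honest member of large committee $b$ *informed* if it is attentive in the instances of all indices in block $b$. By Lemma 2.3(a), an informed member $j$ has $y^j_i=v_i$ for every firm $i$ in the block.

We show that three conditions imply success, and then bound their failure probabilities.

1. At most $n/\ell^3$ indices are not firm.
2. Each large committee has at most $\delta\ell/2$ honest members who are not informed.
3. The conclusions of Corollary 2.4 and Lemma 2.5 hold in every call in Steps 2–4.

Suppose they hold. The honest processors then agree on which blocks are accepted.

Consider an accepted block. More than $\delta\ell$ honest members had opinion $+1$, since otherwise the vote would have returned $-1$. One of them is therefore informed. Its string is correct at all honest indices, and it confirmed that string. By Lemma 2.5(b), all honest processors decode this same string.

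Now consider a block whose indices are all firm. Its informed members all hold the same string, and there are at least $(1/2+3\delta/2)\ell$ of them. They all confirm the string by Lemma 2.5(a), so the block is accepted. Hence at most $n/\ell^3$ blocks are rejected, and they contain at most $2n/\ell^2\le B$ indices. Each of these indices gets its own committee in Step 4. By Corollary 2.4, its published bit is common to all honest processors and is correct if the index is honest. This proves success.

For Condition 1, at most $2Tn/\ell^4$ indices have a small committee that is not good. For the others, the events of Lemma 2.3(c) concern disjoint slots. They are thus independent, and each has probability at most $\ell^{-5}$. Except with probability $2^{-n/\ell^4}$, at most $n/\ell^4$ of them occur. Since $2T+1\le\ell$, Condition 1 follows.

For Condition 2, the honest members of a committee are uninformed independently, each with probability at most $2\ell\cdot2^{-T}\le\delta/4$. Hoeffding's inequality bounds the failure probability by $Be^{-\delta^2\ell/8}$.

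Condition 3 concerns $O(n)$ calls, each with at most $n$ listeners. It fails with probability $O(n^2)e^{-\kappa^2\ell}$. ∎

If a public random string is drawn after the malicious set is chosen, Lemma 2.6 and Proposition 2.7 already give the bound. Theorem 2.1, which assumes no such string, follows from Proposition 2.7 and Theorem 3.1 below.

## 3 An $O(n\log\log n)$ algorithm for choosing the plan

**Theorem 3.1.** *There is an algorithm with $O(n\log\log n)$ broadcasts after which, with probability $1-2^{-\Omega(\log^2n)}$, all honest processors hold the same usable plan.*

The algorithm has $O(\log\log n)$ levels, each costing $O(n)$ broadcasts. At each level, fixed groups of processors hold short seeds. A seed selects an ordering of its group from a table, and this ordering supplies the committees that draw the next level's seeds. The groups grow until one contains everybody. The seed of that group is then shortened until it can select a plan.

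The adversary can bias the seeds heavily. The first lemma shows that a seed only has to avoid a small set.

**Lemma 3.2.** *Suppose that for every $H\subseteq[k]$ with $|H|\ge(1/2+3\delta)k$, at most a $2^{-s-2}$ fraction of the orderings of $[k]$ is declared unusable. Then there is a table mapping seeds in $\{\pm1\}^s$ to orderings such that, for every such $H$, fewer than $k$ seeds give an unusable ordering.*

*Proof.* Fill the table with independent uniform orderings. For a fixed $H$, the probability of at least $k$ unusable entries is at most $(2^s)^k(2^{-s-2})^k=4^{-k}$. There are at most $2^k$ choices of $H$. ∎

The groups come from a standard sampler. Put $\gamma=\kappa/6$ and $D=\lceil\gamma^{-3}\rceil$.

**Lemma 3.3.** *Let $D\le d\le u$ and $vd\ge Du$. There are $v$ subsets of $[u]$, each of size $d$, such that for every $F\subseteq[u]$, at most $\gamma v$ of them contain more than $(|F|/u+\gamma)d$ elements of $F$.*

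*Proof.* Choose the subsets independently and uniformly. By Hoeffding's inequality for sampling without replacement, the failure probability is at most $2^u2^ve^{-2\gamma^2d\cdot\gamma v}$. This is below $1$ because $2vd\ge D(u+v)$. ∎

Seeds are drawn by the lightest bin rule [Fei99]. There are $C$ *candidates*. A set of at least $h\ge2\lambda$ of them, fixed beforehand, is *genuine*: these candidates supply fresh independent uniform bits whenever asked. The parameters $C$, $h$ and the integer $\lambda$ are known to everyone.

> **Algorithm 4: Draw** (with output length $s'\ge4\lambda C/h$)
>
> Let $K$ be the largest power of two that is at most $h/(2\lambda)$.
>
> 1. Each candidate supplies $\log K$ bits, naming one of $K$ bins. These bits are published.
> 2. Select the bin with the fewest candidates, breaking ties by index.
> 3. Each candidate supplies one more bit, which is published.
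> 4. Output the Step 3 bits of the selected candidates, in order, padded to length $s'$.

The output fits because the selected bin has at most $C/K\le4\lambda C/h$ candidates. Call a publication *faithful* if all listeners get the same bit and, for a genuine candidate, this is the bit it supplied.

**Lemma 3.4.** *For every fixed $\mathcal B\subseteq\{\pm1\}^{s'}$, the probability that all publications are faithful and the output lies in $\mathcal B$ is at most $he^{-\lambda/4}+|\mathcal B|2^{-\lambda}$.*

*Proof.* Each bin receives at least $2\lambda$ genuine candidates in expectation. By the Chernoff bound, every bin receives at least $\lambda$ of them except with probability $he^{-\lambda/4}$.

Fix a history through Step 2 in which this holds and the publications were faithful. If the remaining publications are faithful too, then at least $\lambda$ fixed positions of the output equal fresh independent bits. Any given string agrees with those bits with probability at most $2^{-\lambda}$. ∎

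**The levels.** Level $t$ has $m_t$ groups of size $k_t$, with seeds of length $s_t$. Let $k_*$ be a sufficiently large constant. Starting from $n$, apply $k\mapsto\lceil k^{0.97}\rceil$ until the value is at most $k_*^2$. List the values in increasing order as $k_0<\dots<k_L=n$. Then $k_0\ge k_*$ and $L=O(\log\log n)$.

- For $t<L$, let $m_t=\lceil Dn/k_t\rceil$. Choose the groups by Lemma 3.3 with $(u,d,v)=(n,k_t,m_t)$.
- For $t\ge L$, the only group is $[n]$, so $k_t=n$ and $m_t=1$.
- For $t\le L$, let $s_t=\lceil k_t^{1/10}\rceil$. For $t\ge L$, let $s_{t+1}=\lceil s_t^{3/4}\rceil$.
- The *final* level is the first $t\ge L$ with $s_t\le\log^{10}n$.

There are $O(\log\log n)$ levels in all. Each group of level $t+1$ has
$$N_t=\min\bigl(m_t,\lceil Dm_t/m_{t+1}\rceil\bigr)$$
*children* among the groups of level $t$. If $N_t=m_t$, all these groups are its children. Otherwise the sets of children are chosen by Lemma 3.3 with $(u,d,v)=(m_t,N_t,m_{t+1})$. A child need not be a subset of its parent.

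For a non-final level, write $k,s,N$ for its parameters and $k',s'$ for those of the next level. Put $\lambda=\lceil\log^2k\rceil$. Then
$$k'\le k^2,\qquad N\le k^{1/20},\qquad \log^7k\le s\le2k^{1/10},\qquad s'\ge256\lambda\sqrt{Ns}.\tag{3}$$
For $t<L$ these follow from $N\le3Dk'/k\le3Dk^{0.031}$ and $s'\ge k^{1/10}$. For $t\ge L$ they follow from $N=1$ and $s>\log^{10}n$.

**The tables.** At a non-final level put
$$q=\lceil4s/\delta^2\rceil,\qquad g=\lceil\tfrac12\log(Ns)\rceil,\qquad p=16s2^g .$$
By (3), $2gNp=O(k^{0.225}\log k)$, so $2gNp\le\lfloor k/q\rfloor$. Cut an ordering of a group into $\lfloor k/q\rfloor$ committees of size $q$. Separately, cut its first $pg$ entries into $p$ *tuples* of size $g$. Tuples allow a bin to be named while each processor sends only a constant number of bits.

The ordering is *usable* if all its committees are good and at least $s$ tuples are entirely honest. Consider a strong group and compare with independent coins. The number of entirely honest tuples is then binomial with mean at least $16s$. So a random ordering is unusable with probability at most
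$$(k+1)(ke^{-8s}+e^{-7s})\le2^{-s-2}.$$
At the final level, "usable" refers to plans, and Lemma 2.6 gives the same bound $2^{-s-2}$. We may therefore fix a table for each level by Lemma 3.2, identifying each group with $[k]$ in increasing order.

A group is *sound* if it is strong, its honest members hold the same seed, and that seed gives a usable ordering.

At level 0, each group runs Draw with its $k_0$ members as the candidates and $h=k_0/2$. The required length is $8\lambda\le s_0$. Each bit is sent in its own slot and published by a separate vote of the whole group.

Every later group runs the following algorithm. In a *pass*, the children take turns, and each member of the current child gets one slot. A processor that lies in several children has separate slots and tosses separate coins in each. The listeners are the honest members of the parent and of its children.

> **Algorithm 5: Merge** (for a parent with $N$ children)
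>
> 1. Each child runs Announce on its seed. From the string it decodes, each listener computes that child's committees and tuples.
> 2. Run Draw with the $Np$ tuples as candidates and $h=Ns/2$, as follows.
>    - In two passes, everybody sends fresh random bits. Each tuple thus supplies $2g$ bits, and the first $\log K$ of them name its bin.
>    - Publish these $2gNp$ bits in one opening pass and one closing pass. Number the bits by child, tuple and place within the tuple. The vote for bit number $a$ has $N$ segments, formed by committee $a$ of each child.
>    - In one more pass, everybody sends a fresh random bit. Each tuple supplies the bit of its first member. Publish these bits in the same way.
> 3. The members of the parent keep the output of Draw as their seed.

The parameters of Draw are admissible. We have $h\ge2\lambda$ and $K\le Ns\le2^{2g}$, and by (3),
$$4\lambda Np/h=128\lambda2^g\le256\lambda\sqrt{Ns}\le s'.$$
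Seeds determine only what is sent in each slot, so the speaking order is fixed.

Call a group *eligible* if it is strong and at most a $\kappa$ fraction of its children are unsound. At level 0 this just means strong.

**Lemma 3.5.** *Conditioned on any history before its turn, an eligible group becomes sound except with probability $e^{-\lambda/5}$. Here $\lambda$ is the parameter of its children's level, or of level 0 if it has no children.*

*Proof.* Consider Merge, which has at most $2k^2$ listeners. By Lemma 2.5, except with probability $2Nk^22^{-k}$, every listener decodes the seed of every sound child. Condition on this.

In each vote, the segments of sound children are regular and their committees are good. We regard the at most $\kappa N$ other segments as void. The entirely honest tuples of sound children are genuine, and there are at least $(1-\kappa)Ns\ge h$ of them.

There are at most $2k$ votes. By Corollary 2.4, all publications are faithful except with probability $O(k^3)e^{-\kappa^2q}$. This includes the bits of unsound children. Listeners may disagree on which slot carried such a bit, but item 1 of the corollary holds for arbitrary opinions.

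The parent is strong, so fewer than $k'\le k^2$ seeds are unusable for it. By Lemma 3.4, the total failure probability is at most
$$2Nk^22^{-k}+O(k^3)e^{-\kappa^2q}+ke^{-\lambda/4}+k^22^{-\lambda}.$$
This is at most $e^{-\lambda/5}$, since $q\ge\log^7k$ and $k\ge k_*$.

At level 0 the honest members are genuine. There are $O(k\log k)$ votes, each with one good committee of size $k$. Corollary 2.4 and Lemma 3.4 give the same bound. ∎

*Proof of Theorem 3.1.* Process the levels in order, and the groups within each level one after another. Level 0 costs $O(n)$ broadcasts because its groups have constant size. Level $t+1$ costs
$$O(m_{t+1}N_tk_t)=O(m_tk_t)=O(n).$$
The total is $O(n\log\log n)$.

We show by induction that at most a $3\gamma$ fraction of the groups of each level is unsound, except with probability $2^{-\Omega(\log^2n)}$ per level. Consider a level with $m$ groups. By Lemma 3.3 and $\gamma\le\delta$, at most $\gamma m$ of them are not strong. By the induction hypothesis and Lemma 3.3, at most $\gamma m$ of them have more than a $4\gamma\le\kappa$ fraction of unsound children. The first statement is immediate for the group $[n]$, and the second is immediate when all groups of the previous level are children. Thus at most $2\gamma m$ groups are ineligible.

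It remains to show that at most $\gamma m$ eligible groups fail. By Lemma 3.5, their number is stochastically dominated by a binomial variable with $m$ trials and probability $e^{-\lambda/5}\le\gamma/2$. If $m\ge\sqrt n$, it exceeds $\gamma m$ with probability $e^{-\Omega(\sqrt n)}$. If $m<\sqrt n$, the groups have size at least $\sqrt n$, so $\lambda=\Omega(\log^2n)$. A union bound then shows that no eligible group fails, except with probability $2^{-\Omega(\log^2n)}$.

The final level has a single group and $3\gamma<1$. That group is therefore sound, and its seed gives the plan. ∎

## Appendix A: An $\Omega(n\log n)$ lower bound for stronger adversaries

An *adaptive* adversary chooses the malicious processors during the execution. In particular, it may corrupt a speaker after seeing its coins and before its broadcast. Validity then refers to the processors that are never corrupted.

**Theorem A.1.** *An algorithm that is valid with probability at least $2/3$ needs $\Omega(n\log n)$ broadcasts in each of the following cases:*

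*(a) the adversary chooses up to $\lfloor n/2\rfloor$ processors before the execution;*

*(b) the adversary adaptively corrupts up to $\theta n$ processors, for a constant $\theta>0$.*

Repetition achieves validity with $O(n\log n)$ broadcasts in both cases. In the proofs, $M$ is the number of broadcasts and $\omega=(1-\varepsilon)/\varepsilon$. Speakers do not receive their own bits, since they can simulate such receptions with their coins.

*Proof of (a).* Choose a processor $i$ that speaks $R\le M/n$ times. Consider an experiment with two copies $i^+$ and $i^-$ of it, holding $+1$ and $-1$. Every other processor $j$ holds $+1$ and has a label $\sigma_j\in\{\pm1\}$ that it is not told. When it is the turn of $i$ to speak, $j$ hears the copy $i^{\sigma_j}$ through the channel. Both copies hear all other processors.

To choose the labels, pair up the processors other than $i$. Give each pair opposite labels, in an independent random orientation. A leftover processor gets $+1$.

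Each label is used at most $\lfloor n/2\rfloor$ times. For either $b$, the experiment is therefore a legal execution in which $i^b$ and the processors labelled $b$ are honest, and the adversary simulates the rest. Hence, with probability at least $1/3$, every $j\ne i$ outputs $\sigma_j$ at position $i$.

Now condition on all processors' coins and all bits sent and received. This fixes the outputs. The likelihood of the labels is a product over $j$, and changing $\sigma_j$ changes its factor by a ratio of at most $\omega^R$. So the orientations are still independent, and each takes either value with probability at least $\omega^{-2R}/2$. It follows that
$$1/3\le(1-\omega^{-2R}/2)^{\lfloor(n-1)/2\rfloor},$$
which gives $R=\Omega(\log n)$. ∎

*Proof of (b).* We may assume $\theta\le1/2$. Put $R=2M/(\theta n)$, and call a processor *light* if it speaks at most $R$ times. At most $\theta n/2$ processors are not light. Suppose $M\le cn\log n$, with $c$ so small that $(4\omega^2)^R\le n^{1/4}$.

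**Representing the noise.** A speaker's *intention* is the function $\phi:\{\pm1\}\to\{\pm1\}$ that gives the bit it would send for each value of its input, given its coins and receptions. There are four possible intentions.

The *data* of processor $j$ consists of its coins and, for each broadcast by another processor $i$, two signs $x_iZ$ and $Z'$. Here $Z$ and $Z'$ are fresh independent signs of mean $\rho$. If $\phi$ is the constant $b$, then $j$ receives $bZ'$. If $\phi(x)=bx$, then $j$ receives $bx_iZ$.

Each intention is thus a function of the speaker's data and the earlier intentions. The event that the intentions so far form a list $\pi$ has the form $\bigcap_jE_j(\pi)$. The event $E_j(\pi)$ concerns only the data of $j$, and it changes only when $j$ speaks. In particular, the data of different processors remain independent given $\pi$.

Let $P$ be the law of the data on the all-$(+1)$ input. Let $P_i$ be the law when a light processor $i$ holds $-1$ instead. On the data of $j$, the density $\Lambda_{ij}$ of $P_i$ with respect to $P$ lies in $[\omega^{-R},\omega^R]$, and $\Lambda_{ii}=1$. For fixed $j$, the variables $\Lambda_{ij}-1$ are independent with mean zero under $P$, so they are orthogonal. Bessel's inequality and Cauchy–Schwarz give, for every event $E$ about the data of one processor,
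$$\sum_{i\text{ light}}|P_i(E)-P(E)|\le\omega^R\sqrt n.\tag{4}$$

**The attack.** Let $x_i=-1$ for a light $i$, let all other inputs be $+1$, and ignore the corruption budget for now. When $j$ is about to speak, let $\mu$ and $\mu_i$ be the laws of its next intention under $P(\cdot\mid E_j(\pi))$ and $P_i(\cdot\mid E_j(\pi))$.

- If $j$ is honest and has intention $\phi$, the adversary keeps it with probability $\min(1,\mu(\phi)/\mu_i(\phi))$. Otherwise it corrupts $j$ and draws a new $\phi$ proportionally to $(\mu-\mu_i)^+$.
- If $j$ is already corrupted, the adversary draws $\phi$ from $\mu$.

The bit $\phi(x_j)$ is broadcast, and $\phi$ is appended to $\pi$.

Two facts hold by induction on the broadcasts. First, $\pi$ has the same law as in the honest execution on the all-$(+1)$ input. Second, given $\pi$ and the corrupted set, the data of the honest processors are independent with laws $P_i(\cdot\mid E_j(\pi))$. Indeed, by the second fact an honest speaker's intention has law $\mu_i$, and the rule above turns this into $\mu$. The rule depends on that speaker's data only through its intention, so the second fact is preserved. Processor $i$ is never corrupted, since $\mu=\mu_i$ when it speaks.

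**The number of corruptions.** Split $E_j(\pi)$ into four events $E_\phi$ according to the next intention. Given $\pi$, the probability of corrupting $j$ at this broadcast is at most
$$\tfrac12\|\mu-\mu_i\|_1\le\frac{\sum_\phi|P_i(E_\phi)-P(E_\phi)|}{P(E_j(\pi))}.$$
By (4), the sum of this over all light $i$ is at most $4\omega^R\sqrt n/P(E_j(\pi))$. Each broadcast by $j$ multiplies the expectation of $1/P(E_j(\pi))$ by at most $4$. For light $j$, that expectation is therefore at most $4^R$.

The law of $\pi$ does not depend on $i$, and at least $n/2$ processors are light. So for some light $i$, the expected number of light processors corrupted is at most $8M(4\omega)^R/\sqrt n=o(n)$. Fix this $i$. By Markov's inequality, the attack needs more than $\theta n$ corruptions with probability $o(1)$. In that case the adversary gives up.

**The failure probability.** Consider the honest execution on the all-$(+1)$ input. Given the complete list $\pi$, the processors $j\ne i$ output $+1$ at position $i$ independently, with some probabilities $\alpha_j(\pi)$. Validity gives $\mathbb E\prod_j\alpha_j\ge2/3$. Hence, with probability at least $1/2$, all $\alpha_j$ are at least $1/3$.

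Under the attack, condition on such a $\pi$ and on a corrupted set within the budget. Each honest $j\ne i$ then independently outputs $+1$ with probability at least $\omega^{-2R}/3\ge n^{-1/4}/3$. There are at least $n/2-1$ such processors, so one of them does so with probability $1-o(1)$. But $i$ is honest and holds $-1$. The execution is therefore invalid with probability at least $1/2-o(1)$, a contradiction. ∎
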